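\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title{Spin(7)-instantons on a Joyce manifold via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
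\maketitle

\begin{abstract}
We give a short proof of the gluing theorem of Galdeano, Platt, Tanaka and Wang for $Spin(7)$-instantons on Joyce's resolution of $T^8/\Z_2^4$.
We show that a rigid anti-self-dual instanton on the Eguchi--Hanson space is abelian, and that its curvature is small enough for the linearised equation to obey a maximum principle.
One explicit barrier function then replaces the blow-up analysis along the singular set.
The proof needs fewer hypotheses than the original one and gives a slightly better estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

In the higher-dimensional gauge theory of Donaldson--Thomas \cite{DoTh}, $Spin(7)$-instantons are the eight-dimensional counterpart of anti-self-dual (ASD) instantons.
Gluing constructions for them on compact manifolds are due to Lewis \cite{Lewi}, Tanaka \cite{Tana}, Walpuski \cite{Walp2}, and Galdeano--Platt--Tanaka--Wang \cite{GPTW}.
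The hard part of such a construction is to invert the linearised equation uniformly while the manifold degenerates.
This article shows that, for the last of them, the maximum principle does almost all of this work.

\paragraph{The construction of Galdeano--Platt--Tanaka--Wang.}
Joyce \cite{Joyc1} obtained compact $Spin(7)$-manifolds $M_t$ by resolving a flat orbifold $T^8/\Gamma$ with copies of the Eguchi--Hanson space $X$ of size $t$.
In \cite{GPTW}, a flat connection $\theta$ on the orbifold is glued to rigid ASD instantons on $X$, and the resulting connection $A_t$ is deformed to a $Spin(7)$-instanton.
The linearised operator and its adjoint are each estimated by contradiction, following Walpuski's work in the $G_2$ case \cite{Walp1}.
Five limiting geometries occur: the orbifold, $\R^4\times X$, $X\times X$, and two flat cones.
Each needs a vanishing theorem, and the one on $X\times X$ takes a further rescaling argument.
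Walpuski's method has also been extended by Platt \cite{Plat} and Gutwein \cite{Gutw}, and Majewski \cite{Maje} has developed a general uniform theory of Dirac operators on orbifold resolutions.

\paragraph{Results.}
We prove the following in Section \ref{sec:perturbation}.

\begin{theorem}
\label{th:main}
Let $(M_t,\tilde\Omega_t)$ be Joyce's $Spin(7)$-manifold from Section \ref{sec:resolution}, let $G$ be a compact Lie group, and let $0<\mu\le 1/5$.
Take gluing data as in Definition \ref{def:data} whose flat connection $\theta$ is unobstructed, and let $(E_t,A_t)$ be the $G$-bundle and connection built from them.
Then there is $c>0$ such that, for all small $t$, the bundle $E_t$ carries a smooth $Spin(7)$-instanton $A_t+a_t$ with
\[
 \norm{a_t}_{C^{1,\mu}_{-1,t}}\le c\,t^{1/3}.
\]
\end{theorem}

This contains the main theorem of \cite{GPTW} (Theorems 1.1 and 6.5 there), in which the rate is $t^{3/10}$ and the H\"older exponent is limited by the same Sobolev embedding.
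Here $\theta$ may be reducible and need not be rigid.
It may also have monodromy around four strata where \cite{GPTW} forbids it, which matters for examples (Section \ref{sec:examples}).

The proof has three steps.
\begin{enumerate}
\item
We seek $a_t=\d_{A_t}^*b$ with $b\in\Omega^2_7(\Ad E_t)$.
The linearised operator is then $\nabla^*\nabla$ plus a curvature term, and no gauge fixing is needed.
\item
A rigid instanton on $X$ is abelian, with charges $0,\pm1$ in the adjoint representation.
This bounds the curvature term by $4/s^2$, where $s\ge1$ is the square of the usual radial coordinate on $X$.
\item
The function $u=(4s+1)^{-3/4}$ satisfies $\Delta u>4u/s^2$.
A sum of copies of $u$, one for each stratum, is a barrier near the whole singular set, including the points where strata cross.
\end{enumerate}
A single compactness argument, on the flat orbifold, then gives the linear estimate.
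Beyond textbook material we quote only Joyce's existence theorem and the decay rate of finite energy instantons on $X$.
These are needed already to define $\tilde\Omega_t$ and $A_t$.
No result of \cite{GPTW} is used.

\paragraph{Sources of the ideas.}
The connection $A_t$, the weighted norms, the pregluing estimate and the limit on the orbifold follow \cite{Walp1,GPTW}.
The ansatz $a=\d_A^*b$ goes back to Taubes \cite{Taub}, and Lemma \ref{lem:weitzenboeck} is a form of the Lichnerowicz formula.
Barriers are a familiar tool in scalar gluing problems, see for instance Mazzeo--Pacard \cite{MaPa}.
The deformations against which we test rigidity are also known.
They are the gauge rotations at infinity (cf.\ \cite{BFMR}) and the zero modes of twisted Dirac operators on $X$ (cf.\ Franchetti--Krasnov \cite{FrKr}).
What we add is the observation that rigidity leads to a maximum principle.

\paragraph{Structure of the paper.}
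Sections \ref{sec:joyce} and \ref{sec:instantons} describe the manifold and the equation.
Section \ref{sec:approx} defines $A_t$ and bounds its error.
The barrier and the description of rigid instantons are in Section \ref{sec:model}, and Section \ref{sec:deform} completes the proof.
Section \ref{sec:examples}, on which the proof does not depend, discusses which gluing data exist.

\section{Joyce's compact Spin(7)-manifold}
\label{sec:joyce}

\begin{convention}
The parameter $t>0$ is small, and $c$ stands for positive constants independent of $t$.
The Laplacian on functions is $\Delta=\d^*\d$.
We fix an invariant inner product on the Lie algebra $\mathfrak g$ of $G$.
\end{convention}

\subsection{Spin(7)-structures}

If two four-manifolds have $SU(2)$-structures, given by triples of self-dual forms $\omega_i$ and $\omega_i'$, then
\begin{equation}
\label{eq:product}
 \Omega=\tfrac12\,\omega_1\wedge\omega_1+\tfrac12\,\omega_1'\wedge\omega_1'-\sum_{i=1}^3\omega_i\wedge\omega_i'
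\end{equation}
is a $Spin(7)$-structure on their product, and it induces the product metric.
The standard structure $\Omega_0$ on $\R^8$ comes from the triples
\begin{align*}
 (\omega_i)&=(\d x_{12}+\d x_{34},\ \d x_{13}-\d x_{24},\ \d x_{14}+\d x_{23}),\\
 (\omega_i')&=(-\d x_{56}-\d x_{78},\ -\d x_{57}+\d x_{68},\ \d x_{58}+\d x_{67}).
\end{align*}
The map $*(\Omega\wedge\cdot)$ on two-forms has eigenvalues $3$ and $-1$, with eigenspaces $\Lambda^2_7$ and $\Lambda^2_{21}=\mathfrak{spin}(7)$.
Let $\pi_7$ be the projection to $\Lambda^2_7$.
By \eqref{eq:product}, ASD forms on either factor lie in $\Lambda^2_{21}$, while $\omega_i-\omega_i'\in\Lambda^2_7$.
Moreover,
\begin{equation}
\label{eq:clifford}
 |\iota_vb|^2=\tfrac14|v|^2|b|^2\qquad\text{for } b\in\Lambda^2_7 .
\end{equation}
Indeed, this holds for the K\"ahler form $\omega_1-\omega_1'$, and $Spin(7)$ is transitive on spheres in $\Lambda^2_7$.

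\subsection{The Eguchi--Hanson space}

Let $X$ be the total space of $p:\mathcal O(-2)\to\CP^1$, with blow-down map $\rho:X\to\C^2/\{\pm1\}$.
It is simply connected, and $s=(1+|\rho|^4)^{1/2}$ is a smooth function on it.
Give $\CP^1$ the metric of the unit sphere, with local oriented orthonormal coframe $f^1,f^2$ and area form $\varpi$.
Away from the zero section, let $\sigma$ be the angular connection form, which has period $2\pi$ on the fibres and satisfies $\d\sigma=p^*\varpi$.
The Eguchi--Hanson metric \cite{EgHa} has the oriented orthonormal coframe
\[
 e^0=\tfrac12\sqrt{\tfrac{s}{s^2-1}}\;\d s,\qquad
 e^1=\tfrac12\sqrt{\tfrac{s^2-1}{s}}\;\sigma,\qquad
 e^2+ie^3=\tfrac12\sqrt s\;p^*(f^1+if^2).
\]
It is hyper-K\"ahler, with $\omega_1=e^{01}+e^{23}=\frac14\d(s\sigma)$.
Its triple differs from the flat one by terms whose $k$-th derivatives are $O(|\rho|^{-4-k})$.
From the coframe we read off that
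\begin{equation}
\label{eq:laplace}
 \Delta u=-\frac4s\big((s^2-1)u'\big)'\qquad\text{for } u=u(s),
\end{equation}
and that
\begin{equation}
\label{eq:eta}
 \eta:=\tfrac12p^*\varpi-\d\Big(\frac{s-1}{2s}\,\sigma\Big)=\frac{2}{s^2}\,(e^{23}-e^{01})
\end{equation}
is closed and ASD.
Since $(s-1)\sigma$ is smooth on $X$, so is $\eta$, and $\int_{\CP^1}\eta=2\pi$.

\subsection{The resolution of the orbifold}
\label{sec:resolution}

Let $\Gamma\cong\Z_2^4$ act on $(T^8,\Omega_0)$, where $T^8=\R^8/\Z^8$, with generators
\begin{align*}
 \alpha(x)&=(-x_1,-x_2,-x_3,-x_4,x_5,x_6,x_7,x_8),\\
 \beta(x)&=(x_1,x_2,x_3,x_4,-x_5,-x_6,-x_7,-x_8),\\
 \gamma(x)&=(\tfrac12-x_1,\tfrac12-x_2,x_3,x_4,\tfrac12-x_5,\tfrac12-x_6,x_7,x_8),\\
 \delta(x)&=(-x_1,x_2,\tfrac12-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7,x_8).
\end{align*}
The singular set $S$ of $T^8/\Gamma$ is a union of twelve strata \cite{Joyc1}.
The strata $S_1,\dots,S_4$ come from $\fix(\alpha)$ and $S_5,\dots,S_8$ from $\fix(\beta)$; these are copies of $T^4/\{\pm1\}$.
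The strata $S_9,\dots,S_{12}$ come from $\fix(\gamma)$ and $\fix(\delta)$, and are copies of $T^4$.
For $\zeta=1/9$, the $\zeta$-neighbourhood of $S_j$ is $S_j\times B^4_\zeta/\{\pm1\}$, and there $\Omega_0$ has the form \eqref{eq:product}.
These neighbourhoods are disjoint, except that the first four meet the next four in copies of $B^4_\zeta/\{\pm1\}\times B^4_\zeta/\{\pm1\}$.

The manifold $M_t$ is obtained by replacing every factor $B^4_\zeta/\{\pm1\}$ with $X_t=\{t|\rho|<\zeta\}\subset X$, using the map $t\rho$.
The neighbourhood of $S_j$ becomes
\[
 N_j=\hat S_j\times X_t,
\]
where $\hat S_j$ is a Kummer K3 surface for $j\le8$ and $T^4$ for $j\ge9$.
Put $r_j=t|\rho|$ on $N_j$ and $r_j=\zeta$ elsewhere, and set
\[
 w_j=t+r_j,\qquad r=\min_jr_j,\qquad w=t+r .
\]

Give $X_t$ an $SU(2)$-structure which is the Eguchi--Hanson one, $t^2\omega_i$, for $t|\rho|\le\zeta/2$, and is flat for $t|\rho|\ge3\zeta/4$.
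In between, the two structures have adapted coframes differing by $O(t^4)$ in every $C^k$, and we interpolate these with a fixed cut-off.
Then \eqref{eq:product} defines a $Spin(7)$-structure $\Omega_t$ on $M_t$, equal to $\Omega_0$ outside the $N_j$.
Its metric is a product on each $N_j$, and
\begin{equation}
\label{eq:torsion}
 |\nabla\Omega_t|+|\nabla^2\Omega_t|+|\Ric|\le ct^4 .
\end{equation}
Norms, adjoints and $\pi_7$ on $M_t$ always refer to $\Omega_t$.

\begin{theorem}[Joyce \cite{Joyc1}; see also Theorem 13.6.1 and Proposition 13.7.1 in \cite{Joyc2}]
\label{th:joyce}
For small $t$ there is a smooth torsion-free $Spin(7)$-structure $\tilde\Omega_t$ on $M_t$ with
\[
 \norm{\tilde\Omega_t-\Omega_t}_{C^0}\le ct^{1/3},\qquad
 \norm{\nabla(\tilde\Omega_t-\Omega_t)}_{L^{10}}\le ct^{2/15}.
\]
\end{theorem}

Joyce compares $\tilde\Omega_t$ with a glued structure that includes a correction term.
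That structure is within $O(t^{7/2})$ of the local product structures in $C^1$ (see \cite[Propositions 4.2.2 and 4.2.3]{Joyc1} and their proofs), so his bounds hold for our $\Omega_t$ as well.

\section{Spin(7)-instantons and their linearisation}
\label{sec:instantons}

A connection $A$ on a $G$-bundle $E$ is a \emph{$Spin(7)$-instanton} for a given $Spin(7)$-structure if the $\Lambda^2_7$-component of $F_A$ vanishes.
It is \emph{unobstructed} if $\pi_7\d_A:\Omega^1(\Ad E)\to\Omega^2_7(\Ad E)$ is onto.
For any connection $A$ we consider the formally self-adjoint operator
\[
 P_A=4\pi_7\d_A\d_A^*\qquad\text{on }\Omega^2_7(\Ad E).
\]

\begin{lemma}
\label{lem:weitzenboeck}
Let $\Omega$ be a $Spin(7)$-structure with $|\nabla\Omega|+|\nabla^2\Omega|+|\Ric|\le\kappa\le1$.
In an orthonormal frame $e_k$, with $F_{kl}=F_A(e_k,e_l)$,
\[
 P_Ab=\nabla^*\nabla b-2\sum_{k,l}\pi_7\big(e^k\wedge\iota_l[F_{kl},b]\big)+O\big(\kappa(|b|+|\nabla b|)\big).
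\]
\end{lemma}

\begin{proof}
We have $P_Ab=-4\sum B_{kl}\nabla^2_{kl}b$, where $B_{kl}=\pi_7\circ(e^k\wedge\iota_l)$.
Polarising \eqref{eq:clifford} gives $B_{kl}+B_{lk}=\frac12\delta_{kl}$ on $\Lambda^2_7$.
Differentiating $b=\pi_7b$ twice shows that $\nabla^2_{kl}b$ lies in $\Lambda^2_7$ up to the permitted error.
So, up to that error, the part of $\nabla^2_{kl}b$ symmetric in $k,l$ contributes $\nabla^*\nabla b$.
The skew part contributes $-2\sum B_{kl}([F_{kl},b]+R_{kl}b)$, where $R$ is the Riemann curvature.

To bound the last term, view an element of $\Lambda^2_7$ as a skew endomorphism $J$.
The first Bianchi identity gives
\[
 \sum_l[R_{kl},J]e_l=-\tfrac12\sum_lR(e_l,Je_l)e_k-J\Ric(e_k).
\]
Since $R_{kl}\cdot\Omega=(\nabla^2_{kl}-\nabla^2_{lk})\Omega=O(\kappa)$ and the annihilator of $\Omega$ is $\Lambda^2_{21}$, we have $\pi_7R_{kl}=O(\kappa)$.
By the pair symmetry of $R$, the right-hand side is therefore $O(\kappa|J|)$.
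\end{proof}

In particular $P_A$ is elliptic.
For a flat connection $\theta$ on an orbifold bundle $E_0\to T^8/\Gamma$ we get $P_\theta=\nabla^*\nabla$, so
\begin{equation}
\label{eq:unobstructed}
 \theta\text{ is unobstructed}\iff\Lambda^2_7\otimes\Ad E_0\text{ has no non-zero parallel section.}
\end{equation}

An ASD instanton $A$ on $X$ is \emph{infinitesimally rigid} if the equations $\d_A^*a=0$, $\d_A^+a=0$ have no non-zero $L^2$ solution $a\in\Omega^1(X,\Ad E)$.
If $A$ has finite energy, then it admits a \emph{framing} \cite[Section 5]{Walp1}.
By this we mean an identification of $E$, outside a compact set, with a flat bundle $(E_\infty,A_\infty)$ such that
\begin{equation}
\label{eq:framing}
 |\nabla^k(A-A_\infty)|=O(|\rho|^{-3-k})\qquad\text{for all }k\ge0 .
\end{equation}

\section{Approximate solutions and their error}
\label{sec:approx}

\subsection{Gluing data}

Let $I=\{1,\dots,4\}\cup\{9,\dots,12\}$.
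The sets $N_j$ with $j\in I$ are pairwise disjoint.

\begin{definition}
\label{def:data}
\emph{Gluing data} consist of
\begin{enumerate}[label=(\roman*)]
\item
an orbifold $G$-bundle $E_0\to T^8/\Gamma$ with a flat connection $\theta$ whose monodromy around $S_5,\dots,S_8$ is trivial;
\item
for $j\in I$, a $G$-bundle $E_j\to X$ with a finite energy ASD instanton $A_j$, flat or infinitesimally rigid, and a framing whose flat limit is the restriction of $\theta$ to a normal slice of $S_j$;
\item
for $j\ge9$, an action of $\pi_1(S_j)=\Z^4$ on $(E_j,A_j)$ by gauge transformations, which in the framing is the monodromy of $\theta$ along $S_j$.
\end{enumerate}
\end{definition}

By (i), $(E_0,\theta)$ pulls back to a flat bundle on the part of $M_t$ where $r_j>0$ for all $j\in I$.
For $j\in I$, pull $(E_j,A_j)$ back to $N_j$.
When $j\ge9$, this means pulling back to $\R^4\times X_t$ and dividing by $\Z^4$, using (iii).
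When $j\le4$ no such twist arises, as $\hat S_j$ is simply connected.
The framings glue these bundles to $E_0$ and give a $G$-bundle $E_t\to M_t$.
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\zeta/4]$ and to $0$ on $[\zeta/2,\infty)$, and define
\[
 A_t=\begin{cases}
 A_j&\text{where } r_j\le\zeta/4,\ j\in I,\\
 \theta+\chi(r_j)(A_j-\theta)&\text{where }\zeta/4\le r_j\le\zeta/2,\ j\in I,\\
 \theta&\text{elsewhere.}
 \end{cases}
\]

\begin{remark}
The compatible gluing data of \cite[Definition 4.6]{GPTW} are the special case in which $\theta$ is infinitesimally rigid, its monodromy around $S_1,\dots,S_4$ is also trivial, and $A_1,\dots,A_4$ are trivial.
In that case $(E_t,A_t)$ is the pair constructed there.
The action (iii) is not listed in their definition, but is used right after it to make $A_j$ descend to $T^4\times X$.
\end{remark}

\subsection{The pregluing estimate}

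Fix a small $\epsilon_0>0$.
On the ball of radius $2\epsilon_0w(x)$ about $x\in M_t$, the function $w$ varies by a bounded factor.
After rescaling the ball to unit size, there are coordinates and a gauge in which the metric is uniformly equivalent to the Euclidean one, and $\Omega_t$ and $A_t$ are bounded in every $C^k$, uniformly in $x$ and $t$.
This follows factor by factor from the decay of the Eguchi--Hanson metric and from \eqref{eq:framing}.

For $\nu\in\R$ define, using parallel transport to compare fibres,
\[
 \norm f_{k,\nu}=\sum_{i=0}^k\sup w^{i-\nu}|\nabla^if|
 +\sup_{0<d(x,y)\le\epsilon_0w(x)}w(x)^{k+\mu-\nu}\,\frac{|\nabla^kf(x)-\nabla^kf(y)|}{d(x,y)^\mu}.
\]
Up to a bounded factor, this is the $C^{k,\mu}_{\nu,t}$-norm of \cite{Walp1,GPTW}.
Weights add under products.
Since $t\le w\le1$, we also have
\begin{equation}
\label{eq:weights}
 \norm f_{k,\nu}\le\norm f_{k,\nu'}\le t^{\nu-\nu'}\norm f_{k,\nu}\qquad\text{for }\nu\le\nu'.
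\end{equation}
Let $\tilde\pi_7$ be the projection defined by $\tilde\Omega_t$, and let $\Theta=\tilde\pi_7-\pi_7$.

\begin{proposition}
\label{prop:error}
We have $\norm\Theta_{0,1/5}\le ct^{2/15}$ and $\norm{\tilde\pi_7F_{A_t}}_{0,-7/2}\le ct^{11/6}$.
\end{proposition}

\begin{proof}
Apply Morrey's embedding $L^{10}_1\subset C^{0,1/5}$ on the rescaled balls.
By Theorem \ref{th:joyce}, the H\"older norm of $\tilde\Omega_t-\Omega_t$ on such a ball is at most
$c(t^{1/3}+w^{1/5}t^{2/15})\le ct^{2/15}w^{1/5}$.
The projection depends smoothly on the four-form, so the first bound follows.

By \eqref{eq:framing} and scaling, $\norm{F_{A_t}}_{0,-4}\le ct^2$.
Hence, by \eqref{eq:weights},
\[
 \norm{\Theta F_{A_t}}_{0,-7/2}\le t^{-3/10}\norm{\Theta F_{A_t}}_{0,-19/5}\le ct^{-3/10+2/15+2}=ct^{11/6}.
\]
Because $A_j$ is ASD, $\pi_7F_{A_t}$ is supported in the regions $\zeta/4\le r_j\le\zeta/2$, $j\in I$.
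There $F_{A_t}$ and its derivatives are $O(t^2)$, so $\norm{\pi_7F_{A_t}}_{0,-7/2}\le ct^2$.
\end{proof}

\section{The linear problem on the Eguchi--Hanson space}
\label{sec:model}

\subsection{A barrier function}

We use the maximum principle in the following form.

\begin{lemma}
\label{lem:maximum}
Let $D$ be a compact subset of a Riemannian manifold, and $b$ a $C^2$ section of a bundle with a metric connection.
Let $U>0$ be a $C^2$ function, $V$ a function and $K\ge0$ a constant.
Suppose that, on $D$,
\[
 \Delta U>VU\qquad\text{and}\qquad|\nabla^*\nabla b|\le V|b|+K(\Delta U-VU).
\]
Then $\sup_D|b|/U\le\max\{K,\ \sup_{\partial D}|b|/U\}$.
\end{lemma}

\begin{proof}
Suppose that $|b|/U$ attains its maximum $m>0$ at an interior point.
Then $|b|-mU$ has a local maximum there, with value $0$.
Kato's inequality gives, at this point,
\[
 m\Delta U\le\Delta|b|\le|\nabla^*\nabla b|\le mVU+K(\Delta U-VU).
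\]
Hence $m\le K$.
\end{proof}

\begin{lemma}
\label{lem:barrier}
The function $u=(4s+1)^{-3/4}$ on $X$ satisfies $\displaystyle\Delta u-\frac{4}{s^2}u\ge\frac{2}{25s}u$.
\end{lemma}

\begin{proof}
By \eqref{eq:laplace},
\[
 \frac{s}{4u}\Big(\Delta u-\frac4{s^2}u\Big)
 =\frac{3(s^2+2s+7)}{(4s+1)^2}-\frac1s
 =\frac{\frac12s^3+\frac52s(s-2)^2+3s-1}{s(4s+1)^2}.
\]
For $s\ge1$ the numerator is at least $s^3/2$ and the denominator at most $25s^3$.
\end{proof}

\subsection{Rigid instantons}

\begin{proposition}
\label{prop:rigid}
Let $A$ be a finite energy, infinitesimally rigid ASD instanton on a $G$-bundle $E\to X$.
Then $F_A=\eta\otimes\xi$, where $\xi$ is a parallel section of $\Ad E$ and $\ad\xi$ has operator norm at most $1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.}
\emph{Every $A_\infty$-parallel section $v$ of $\Ad E_\infty$ is the limit at infinity of an $A$-parallel section of $\Ad E$.}

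Extend $v$ to a smooth section $\phi_0$ over $X$ by a cut-off.
By \eqref{eq:framing} and Lemma \ref{lem:barrier}, $|\nabla^*\nabla\phi_0|\le cs^{-2}\le K\Delta u$ for some $K$.
Solve $\nabla^*\nabla\psi_R=-\nabla^*\nabla\phi_0$ on $\{s\le R\}$ with zero boundary values.
Lemma \ref{lem:maximum} with $V=0$ gives $|\psi_R|\le Ku$.
A subsequence therefore converges, as $R\to\infty$, to a solution $\psi=O(|\rho|^{-3/2})$ on $X$.
Interior estimates on balls of radius comparable to $|\rho|$ give $\nabla\psi=O(|\rho|^{-5/2})$.

Put $\phi=\phi_0+\psi$.
Then $\d_A\phi\in L^2$, $\d_A^*\d_A\phi=0$ and $\d_A^+\d_A\phi=[F_A^+,\phi]=0$.
By rigidity, $\d_A\phi=0$.

\textbf{Step 2.}
\emph{The curvature is $\eta\otimes\xi$.}

The monodromy of $A_\infty$ is a limit of holonomies of $A$ around large loops, and these loops are contractible in $X$.
It therefore lies in the identity component of $G$, and so in a maximal torus.
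Apply Step 1 to an orthonormal basis of the Lie algebra of this torus.
The resulting parallel sections $\phi_i$ are orthonormal and commute, since this is true at infinity.
Thus they span a maximal abelian subalgebra of each fibre.
As $[F_A,\phi_i]=\d_A^2\phi_i=0$, we obtain $F_A=\sum\eta_i\otimes\phi_i$ with closed ASD forms $\eta_i=O(|\rho|^{-4})$.

Since $H^2(X;\R)=\R[\eta]$, subtracting a multiple of $\eta$ from $\eta_i$ leaves an exact form $\eta'$.
It has a primitive which is $O(|\rho|^{-3})$: integrate radially from infinity and use $H^1(\mathbb{RP}^3;\R)=0$.
By Stokes' theorem, $\int|\eta'|^2=-\int\eta'\wedge\eta'=0$.
So each $\eta_i$ is a constant multiple of $\eta$.

\textbf{Step 3.}
\emph{The bound on $\ad\xi$.}

Suppose that the skew endomorphism $\ad\xi$ has an eigenvalue $ik$ with $k>1$.
Its eigenbundle in $\Ad E\otimes\C$ is parallel, and its curvature is the scalar $ik\eta$.
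As $X$ is simply connected, the holonomy of this bundle is scalar, so it contains a parallel line bundle $L$.
The degree of $L$ on $\CP^1$ is $-k$, so $k$ is an integer and $k\ge2$.
A unitary line bundle with connection on $X$ is determined by its curvature.
By \eqref{eq:eta}, therefore,
\begin{equation}
\label{eq:line}
 L=p^*\mathcal O(-k),\qquad\nabla=p^*\nabla_0-ik\,\frac{s-1}{2s}\,\sigma,
\end{equation}
where $\nabla_0$ has curvature $ik\varpi/2$.

Since $H^1(\CP^1,\mathcal O(-k))\ne0$, there is a non-zero harmonic $(0,1)$-form $\lambda$ on $\CP^1$ with values in $\mathcal O(-k)$.
It satisfies $\d_{\nabla_0}\lambda=0$.
The form $a=(s+1)^{-k/2}p^*\lambda$ is $O(|\rho|^{-k-1})$, hence in $L^2$, and
\[
 \d_Aa=-\frac{k(s-1)}{2s}\Big(\frac{s\,\d s}{s^2-1}+i\sigma\Big)\wedge a .
\]
This is a multiple of $(e^0+ie^1)\wedge(e^2-ie^3)$, which is ASD.
Also $*a=i\omega_1\wedge a$, so $\d_A{*a}=i\omega_1\wedge\d_Aa=0$.
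Thus the real and imaginary parts of $a$ are $L^2$ solutions of $\d_A^*a=\d_A^+a=0$, contradicting rigidity.
\end{proof}

A flat $A_j$ satisfies the conclusion with $\xi=0$.
From now on, rigidity is used only through this conclusion.

\section{Deforming to exact solutions}
\label{sec:deform}

\subsection{The linear estimate}

Write $P=P_{A_t}$.
For each $j$, regard $s$ and $u$ as functions on $N_j=\hat S_j\times X_t$.
Define
\[
 u_j=\chi(r_j)\,t^{-3/2}u\ \text{ on }N_j,\qquad
 V_j=\frac{4}{t^2s^2}=\frac{4t^2}{t^4+r_j^4}\ \text{ on }\{r_j\le\zeta/4\},
\]
and extend both by zero to $M_t$.
Let $V=\sum_{j\in I}V_j$.

\begin{lemma}
\label{lem:pointwise}
Every $C^2$ section $b$ of $\Lambda^2_7\otimes\Ad E_t$ satisfies
\[
 |\nabla^*\nabla b|\le V|b|+|Pb|+ct^2(|b|+|\nabla b|).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:torsion}, we need only bound the term containing $F_{kl}$ in Lemma \ref{lem:weitzenboeck}.
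Outside the sets $\{r_j\le\zeta/4\}$, $j\in I$, we have $|F_{A_t}|\le ct^2$.
On one of these sets, Proposition \ref{prop:rigid} shows that the term is $-2\pi_7(H\otimes\ad\xi)b$.
Here $H=\sum\eta_{kl}\,e^k\wedge\iota_l$ is the action of $\eta\in\mathfrak{so}(TX)$ on forms as a derivation.

The space $\Lambda^2_7$ is orthogonal to $\Lambda^2_-X$, so it lies in
\[
 \Lambda^2\hat S_j\ \oplus\ \Lambda^2_+X\ \oplus\ (\Lambda^1\hat S_j\otimes\Lambda^1X).
\]
The map $H$ kills the first summand, and also the second because $\eta$ is ASD.
On the third it acts through $\Lambda^1X$ alone.
By \eqref{eq:eta}, and since the metric of $X$ is scaled by $t^2$, its norm there is $2/(t^2s^2)$.
As $\ad\xi$ has norm at most $1$, the term is bounded by $V_j|b|$.
\end{proof}

\begin{lemma}
\label{lem:global}
There are $r_0>0$, independent of $t$, and a smooth function $U$ on $M_t$ such that, on $\{r\le r_0\}$,
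\[
 c^{-1}w^{-3/2}\le U\le cw^{-3/2}\qquad\text{and}\qquad\Delta U-VU\ge c^{-1}w^{-7/2}.
\]
\end{lemma}

\begin{proof}
On $N_j$ the function $t^2s=(t^4+r_j^4)^{1/2}$ is comparable to $w_j^2$.
So $u_j\le cw_j^{-3/2}$ everywhere, and $u_j\ge c^{-1}w_j^{-3/2}$ where $r_j\le\zeta/4$.
On the latter set the metric is a product with the scaled Eguchi--Hanson metric, so Lemma \ref{lem:barrier} applies.
Elsewhere $\Delta u_j$ is bounded.
Thus, for every $j$,
\[
 \Delta u_j-V_ju_j\ge c^{-1}w_j^{-7/2}-c\qquad\text{on }M_t .
\]
Put $U=\sum_{j\in I}u_j+\epsilon\sum_{l\notin I}u_l$.
The $N_j$ with $j\in I$ are disjoint, so the only cross terms in $VU$ are
\[
 \epsilon V_ju_l\le c\epsilon\,t^2w_j^{-4}\,t^{-3/2}\le c\epsilon\,w_j^{-7/2}\qquad(j\in I,\ l\notin I).
\]
For a small fixed $\epsilon>0$ these are absorbed, and $\Delta U-VU\ge c^{-1}w^{-7/2}-c$.
The last constant is absorbed on $\{r\le r_0\}$ once $r_0\le\zeta/4$ is small and $t\le r_0$.
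\end{proof}

\begin{proposition}
\label{prop:linear}
If $\theta$ is unobstructed and $t$ is small, then $P:C^{2,\mu}\to C^{0,\mu}$ is invertible and
\[
 \norm b_{2,-3/2}\le c\norm{Pb}_{0,-7/2}.
\]
\end{proposition}

\begin{proof}
Being elliptic and formally self-adjoint, $P$ has index zero, so it suffices to prove the estimate.
Interior Schauder estimates on the rescaled balls give
\[
 \norm b_{2,-3/2}\le c\big(\norm{Pb}_{0,-7/2}+\sup w^{3/2}|b|\big).
\]
By Lemmas \ref{lem:pointwise} and \ref{lem:global}, we may apply Lemma \ref{lem:maximum} on $\{r\le r_0\}$ with
$K=c(\norm{Pb}_{0,-7/2}+t^2\norm b_{2,-3/2})$.
This bounds $\sup w^{3/2}|b|$ by $c(K+\sup_{r\ge r_0}|b|)$.
After absorbing the term with $t^2$, we have
\begin{equation}
\label{eq:apriori}
 \norm b_{2,-3/2}\le c\Big(\norm{Pb}_{0,-7/2}+\sup_{r\ge r_0}|b|\Big).
\end{equation}

Suppose that the estimate fails.
Then there are $t_n\to0$ and $b_n$ with $\norm{b_n}_{2,-3/2}=1$ and $\norm{Pb_n}_{0,-7/2}\to0$.
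On compact subsets of $(T^8/\Gamma)\setminus S$ we have $\Omega_t\to\Omega_0$ and $A_t\to\theta$ smoothly.
By the Arzel\`a--Ascoli theorem, a subsequence of $b_n$ converges there in $C^2$ to a section $b$ of $\Lambda^2_7\otimes\Ad E_0$.
It satisfies $\nabla^*\nabla b=0$ and $|b|\le r^{-3/2}$, and it is non-zero by \eqref{eq:apriori}.

Lift $b$ to $\R^8$, where $\theta$ becomes trivial.
The lift is a locally integrable vector-valued function, harmonic outside a locally finite union of four-planes.
Take cut-offs $\chi_\epsilon$ which vanish near these planes, equal $1$ for $r\ge\epsilon$, and satisfy $|\nabla^k\chi_\epsilon|\le c\epsilon^{-k}$ for $k\le2$.
For a test function $\varphi$, the integral of $|b|$ over $\{r\le\epsilon\}\cap\operatorname{supp}\varphi$ is $O(\epsilon^{5/2})$.
Hence
\[
 0=\int b\,\Delta(\chi_\epsilon\varphi)=\int b\,\Delta\varphi+O(\epsilon^{1/2}).
\]
By Weyl's lemma, $b$ is harmonic on all of $\R^8$.
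Its norm is periodic, so $b$ is bounded and therefore constant.
This contradicts \eqref{eq:unobstructed}.
\end{proof}

\subsection{The perturbation}
\label{sec:perturbation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $A=A_t$ and put $a=\d_A^*b$.
For small $t$ the operator norm of $\Theta$ is less than $1$, so $\pi_7$ is injective on the image of $\tilde\pi_7$.
The instanton equation $\tilde\pi_7F_{A+a}=0$ is thus equivalent to $4\pi_7\tilde\pi_7F_{A+a}=0$, that is, to
\begin{equation}
\label{eq:nonlinear}
 Pb+4\pi_7\Theta\,\d_A\d_A^*b=-4\pi_7\tilde\pi_7F_A-2\pi_7\tilde\pi_7[\d_A^*b\wedge\d_A^*b].
\end{equation}
This says that $b$ is a fixed point of
\[
 \Phi(b)=-P^{-1}\pi_7\big(4\tilde\pi_7F_A+4\Theta\,\d_A\d_A^*b+2\tilde\pi_7[\d_A^*b\wedge\d_A^*b]\big).
\]
Abbreviate $\norm{\cdot}=\norm{\cdot}_{2,-3/2}$.
The quadratic term has weight $-5$, and by \eqref{eq:weights} passing to weight $-7/2$ costs a factor $t^{-3/2}$.
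Propositions \ref{prop:error} and \ref{prop:linear} therefore give a constant $C$, independent of $t$, with
\begin{align*}
 \norm{\Phi(0)}&\le Ct^{11/6},\\
 \norm{\Phi(b)-\Phi(b')}&\le C\big(t^{2/15}+t^{-3/2}(\norm b+\norm{b'})\big)\norm{b-b'}.
\end{align*}
On the ball $\norm b\le2Ct^{11/6}$ the Lipschitz constant is $O(t^{2/15}+t^{1/3})$.
For small $t$, the map $\Phi$ is thus a contraction of this ball, and has a fixed point $b$.
By \eqref{eq:weights}, $a_t=\d_A^*b$ satisfies
\[
 \norm{a_t}_{1,-1}\le t^{-3/2}\norm{a_t}_{1,-5/2}\le ct^{1/3}.
\]
Finally, since $\Theta$ is small, the left-hand side of \eqref{eq:nonlinear} is a linear elliptic operator with smooth coefficients applied to $b$.
If $b\in C^{k,\mu}$ with $k\ge2$, then the right-hand side is in $C^{k-1,\mu}$, so $b\in C^{k+1,\mu}$.
Hence $a_t$ is smooth.
\end{proof}

\section{Examples}
\label{sec:examples}

A flat connection on $T^8/\Gamma$ is given by a homomorphism $h:\pi_1^{\rm orb}\to G$.
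Here $\pi_1^{\rm orb}$ is the group of isometries of $\R^8$ generated by $\alpha,\beta,\gamma,\delta$ and the unit translations $\tau_1,\dots,\tau_8$.
The monodromy around a stratum is the image of the reflection in a four-plane lying over it.

\subsection{Trivial monodromy around the crossing strata}

The hypotheses of \cite{GPTW} are more restrictive than they look, which is why we have weakened them.

\begin{proposition}
\label{prop:central}
Suppose that $\theta$ is unobstructed and has trivial monodromy around all of $S_1,\dots,S_8$.
Then $\Ad\circ h$ is trivial, and the curvature of each $A_j$ lies in the centre of $\mathfrak g$.
\end{proposition}

\begin{proof}
The elements $\alpha$, $\beta$, $\tau_i\alpha$ for $i\le4$, and $\tau_i\beta$ for $i\ge5$ are reflections in planes over $S_1,\dots,S_8$.
So $h$ kills $\alpha$, $\beta$ and all $\tau_i$, and factors through $\Gamma/\langle\alpha,\beta\rangle\cong\Z_2^2$.
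The forms $\omega_i-\omega_i'\in\Lambda^2_7(\R^8)$ are fixed by $\alpha$ and $\beta$, and $(\gamma,\delta)$ acts on them by the signs $(+,-)$, $(-,+)$ and $(-,-)$.
These are all the non-trivial characters of $\Z_2^2$.
By \eqref{eq:unobstructed}, none of them occurs in $\mathfrak g$.
For rigid $A_j$, Step 1 of the proof of Proposition \ref{prop:rigid} now applies to every $v\in\mathfrak g$.
It trivialises $\Ad E_j$ by parallel sections, so $F_{A_j}$ is central.
\end{proof}

For the theorem exactly as stated in \cite{GPTW}, this shortens the proof further.
Steps 2 and 3 of Proposition \ref{prop:rigid} can be omitted, and one can take $V=0$ in Section \ref{sec:deform}.

\begin{remark}
We make no claim about the examples listed in \cite[Section 7]{GPTW}, which play no part in the statement or proof of their gluing theorem.
The irreducible representations there have $h(\alpha)=h(\beta)=1$ but some $h(\tau_i)\ne1$.
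By the proof above, they have non-trivial monodromy around one of $S_1,\dots,S_8$, contrary to condition (iv) of \cite[Definition 4.6]{GPTW}.
Also, the proof of \cite[Proposition 7.8]{GPTW} asserts rigidity for instantons built from arbitrary powers of a line bundle, whereas Step 3 above gives a deformation as soon as an adjoint charge is at least $2$.
\end{remark}

\subsection{Irreducible examples with structure group SO(3)}

\begin{proposition}
For small $t$, the construction gives an irreducible $Spin(7)$-instanton with structure group $SO(3)$ on $(M_t,\tilde\Omega_t)$.
\end{proposition}

\begin{proof}
The action on the coordinate $x_4$ maps $\pi_1^{\rm orb}$ onto $\Z_2*\Z_2$, generated by $x_4\mapsto-x_4$ and $x_4\mapsto1-x_4$.
Define $h$ by sending these generators to half-turns $R_0,R_1\in SO(3)$ about different axes.
No non-zero vector of $\mathfrak{so}(3)$ is fixed by both.
The elements $\alpha\beta$ and $\tau_4\alpha\beta$ act trivially on $\Lambda^2$ and map to $R_0$ and $R_1$.
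So $\theta$ is unobstructed by \eqref{eq:unobstructed}.

The planes over $S_5,\dots,S_{12}$ are parallel to the $x_4$-axis, so the monodromy around these strata is trivial.
For $j\ge9$ take $A_j$ trivial, with $\Z^4$ acting by constant gauge transformations.
For $j\le4$ the monodromy is a half-turn.
Take $E_j=\underline\R\oplus L$, with $L$ given by \eqref{eq:line} for $k=1$.
This has the required limit, since the monodromy of $L$ at infinity is $-1$.
Its curvature is $\eta\otimes\xi$ with $\ad\xi$ of norm $1$, which is all that the proof of Theorem \ref{th:main} uses of rigidity.

The resulting instantons converge to $\theta$ on compact subsets of $(T^8/\Gamma)\setminus S$.
Their holonomies around two suitable fixed loops thus converge to $R_0$ and $R_1$.
For small $t$ these holonomies have no common non-zero fixed vector, so $\Ad E_t$ has no non-zero parallel section.
\end{proof}

\end{document}
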